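# The nonergodic regime of batch minority games with arbitrary strategy numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact stationary theory of batch minority games (MG) with $S$ strategies per agent stops at the critical point $\alpha_c(S)$. Below it the response diverges and the stationary state depends on initial conditions. We solve the generating functional equations below $\alpha_c(S)$ in two limits, without assuming time-translation invariance or any property of the response function. For slow learning, which includes the noiseless game with strongly biased initial conditions, we solve the strategy frequency problem for every $S$, every $\alpha<\alpha_c(S)$, and general initial distributions and additive noise. This gives two closed equations and an explicit error bound. For large $S$ and finite learning rate we calculate the strategy correlations and bid covariances at all times, with errors that vanish as a power of $S$. Following unbiased initial conditions the volatility obeys $\sigma^2\simeq1+M^2/\alpha$ uniformly in $\alpha$, where $M$ is the expected maximum of $S$ standard Gaussian variables.

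## 1. Introduction

Minority games [1] describe adaptive agents who try to be on the less crowded side of a market. Their main control parameter $\alpha$ is the number of information states per agent. Above a critical value the market is predictable and forgets its initial state. Below it the market is unpredictable, and both its fluctuations and the agents' habits depend on how the game was started (see the textbooks [2, 3]).

For the batch MG with fake history and arbitrary $S$, Shayeghi and Coolen [4] derived an effective single agent process. They solved its ergodic stationary states, obtaining the strategy frequencies and the critical point $\alpha_c(S)$. An alternative solution was given in [5]. Two problems were left open in [4], even for $S=2$: the stationary states for $\alpha<\alpha_c(S)$, and the non-persistent order parameters at arbitrary times. Here we solve the first for all $S$ in the limit of slow learning. For large $S$ we solve the first at finite learning rate, and find the correlations and bid covariances at all times. We take the effective process of [4] as our starting point, so the limit of infinitely many agents comes first. All steps from there on are proved.

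The paper is organized as follows. We give the definitions and review what is known below the transition. We then put the effective process in a geometric form from which the response function has been eliminated. This is used to solve the strategy frequency problem (Result 1), with applications to $S=2$ and $S=3$, and then to solve the dynamics for large $S$ (Result 2). We close with a discussion. The more technical proofs are in three appendices.

## 2. Definitions

There are $N$ agents and $p=\alpha N$ information states $\mu$. Agent $i$ owns $S\ge2$ strategies with independent random entries $R^{ia}_\mu=\pm1$, and their valuations evolve as

$$v_{ia}(t+1)=v_{ia}(t)-\frac{\tilde\eta}{\sqrt N}\sum_\mu A_\mu(t)R^{ia}_\mu,\qquad A_\mu(t)=\frac1{\sqrt N}\sum_jR_\mu^{ja_j(t)}.\tag{1}$$

Here $\tilde\eta$ is the learning rate. The active strategy $a_i(t)$ maximizes $v_{ia}(t)+Tz_{ia}(t)$, with ties broken at random. The $z_{ia}(t)$ are independent and identically distributed, with zero mean and unit variance. The agents' initial valuations are independent copies of a random vector $g\in\mathbb R^S$ with finite second moment.

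Multiplying $g$, $T$ and $\tilde\eta$ by a common factor changes no decision. At $T=0$, slow learning is therefore the same as strongly biased initial conditions.

For $N\to\infty$ it was shown in [4] that the game is described by one effective agent, with $v(0)=g$, $a(t)=\operatorname{argmax}_a[v_a(t)+Tz_a(t)]$ and

$$v_a(t+1)=v_a(t)+\theta_a(t)-\alpha\sum_{s\le t}R_{ts}\,\delta_{a,a(s)}+\sqrt\alpha\,\eta_a(t),\qquad R=\tilde\eta(1+\tilde\eta G)^{-1}.\tag{2}$$

The $\eta_a$ are independent centred Gaussian processes with covariance $RCR^\dagger$, and

$$C_{tt'}=\langle\delta_{a(t),a(t')}\rangle,\qquad G_{tt'}=\sum_a\frac{\partial\langle\delta_{a,a(t)}\rangle}{\partial\theta_a(t')}\Big|_{\theta=0}.\tag{3}$$

The fields $\theta$ serve only to define $G$. The bid covariance, volatility and predictability are

$$\Xi=\tilde\eta^{-2}RCR^\dagger,\qquad\sigma^2=\lim_{\tau\to\infty}\frac1\tau\sum_{t<\tau}\Xi_{tt},\qquad H=\lim_{\tau\to\infty}\frac1{\tau^2}\sum_{t,t'<\tau}\Xi_{tt'}.\tag{4}$$

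We do not assume that such limits exist; our estimates hold for all limit points.

Let $\Delta$ be the probability simplex in $\mathbb R^S$, with corners $e_a$. The frequency vector is $f^\tau=\tau^{-1}\sum_{t<\tau}e_{a(t)}$. For random vectors we write $\|f\|^2=\langle|f|^2\rangle$, so the persistent correlation is the limit of $\|f^\tau\|^2$. Throughout, $\xi$ is a standard Gaussian vector in $\mathbb R^S$, independent of $g$, and

$$M=\langle\max_a\xi_a\rangle,\qquad k=M/\sqrt\alpha .$$

Let $P$ be the Euclidean projection onto $\Delta$, i.e. $P(y)_a=\max(y_a-y_0,0)$ with $y_0$ fixed by normalization. The ergodic solution of [4], with persistent correlation $c$ and susceptibility $\chi$, can be written as

$$f=P\big(\sqrt{c/\alpha}\,\xi\big),\qquad c=\|f\|^2,\qquad\frac{\tilde\eta\chi}{1+\tilde\eta\chi}=\frac{\langle\xi\cdot f\rangle}{\sqrt{\alpha c}}.\tag{5}$$

The critical point $\alpha_c(S)$ is where the last expression equals one. It grows roughly as $S/2$ [4, 6].

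## 3. Phenomenology and earlier theory of the nonergodic regime

The simulations of [4] show that below $\alpha_c(S)$ unbiased initial conditions lead to high volatility. Biased ones lead to low volatility and to different strategy frequencies. For $S=2$, Heimel and Coolen [7] found both types of solution in leading order for $\alpha\to0$. Yang, Ting and Wong [8] located a transition between them at small $\alpha$ for Gaussian initial valuations. At finite $\alpha$ one can improve the agreement with biased simulations by imposing $\chi^{-1}=0$ on the ergodic equations, a step that [4] regarded as ad hoc.

The closest precursor of our first result is the work of Marsili and Challet [9] on the on-line game with logit noise. They showed that the valuations stay in an affine subspace fixed by the initial conditions. For $S=2$ they obtained solutions below $\alpha_c$ at vanishing learning rate, where the volatility reduces to persistent order parameters. Nonergodic states have also been studied in a spherical MG [10], and the dependence of the volatility on $S$ has been approximated by crowd–anticrowd theory [11]. We know of no earlier closed theory below $\alpha_c(S)$ for general $S$ and general initial conditions, and of no earlier solution of (2), (3) for large $S$.

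## 4. Geometric form of the effective agent process

The following representation is related to Gaussian conditioning [12] and to the Hilbert space lifting of [13]. Let $\mathcal H$ be a Hilbert space spanned by vectors $w_0,w_1,\ldots$ with inner products $(w_t,w_{t'})=C_{tt'}$. Let $\mathcal H_t$ be the span of $w_0,\ldots,w_{t-1}$. We use two linear maps from $\mathcal H$ to random vectors in $\mathbb R^S$:

- $E$ is defined by $E(w_t)=e_{a(t)}$. By (3), $\|E(y)\|=|y|$ for all $y$.
- $W$ is centred Gaussian and independent of $g$ and $z$, with $\langle W_a(y)W_{a'}(y')\rangle=\delta_{aa'}(y,y')$.

Put $A_t=\tilde\eta^{-1}\sum_sR_{ts}w_s$ and $x_t=\sum_{s<t}A_s\in\mathcal H_t$. Then $\Xi_{tt'}=(A_t,A_{t'})$ and $H=\lim|x_\tau|^2/\tau^2$. The noise can be realized as $\eta_a(t)=\tilde\eta W_a(A_t)$, and summing (2) gives

$$v(t)=g+\tilde\eta\sqrt\alpha\,\big[W(x_t)-\sqrt\alpha\,E(x_t)\big].\tag{6}$$

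The $w_t$ are linearly independent. Indeed, if $w_0,\ldots,w_{t-1}$ are, then $x_t\notin\mathcal H_{t-1}$. So $v(t)$ contains Gaussian noise independent of all earlier decisions, and $e_{a(t)}$ is not a function of those decisions.

The definition of $R$ says that $A_t=w_t-\tilde\eta\sum_{s<t}G_{ts}A_s$. Gaussian integration by parts gives

$$\langle\delta_{a,a(t)}W_a(y)\rangle=\tilde\eta\sqrt\alpha\sum_{s<t}(A_s,y)\,\frac{\partial\langle\delta_{a,a(t)}\rangle}{\partial\theta_a(s)}.$$

Summing over $a$ eliminates $G$. With a vector $\gamma_t\in\mathcal H_t$ we have, for all $y\in\mathcal H$,

$$A_t=w_t-\frac{\gamma_t}{\sqrt\alpha},\qquad(\gamma_t,y)=\langle W_{a(t)}(y)\rangle,\qquad(w_t,y)=\langle E_{a(t)}(y)\rangle.\tag{7}$$

Since $\langle W_{a(t)}(y)\rangle\le\langle\max_aW_a(y)\rangle=M|y|$, we have $|\gamma_t|\le M$. Hence

$$\big||A_t|-1\big|\le k.\tag{8}$$

## 5. Solution of the strategy frequency problem below the transition

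Let $\alpha<\alpha_c(S)$, and assume that the largest component of $g+Tz$ is almost surely unique. As in [14], we describe the decision rule by a pair of conjugate convex functions,

$$\Psi(v)=\big\langle\max_a(v_a+Tz_a)\big\rangle_z,\qquad\Omega(f)=\sup_v\,[f\cdot v-\Psi(v)]\quad(f\in\Delta).\tag{9}$$

One has $-T\sqrt S\le\Omega\le0$, so $\Omega=0$ without noise. Let $\pi(t)\in\Delta$ be the vector of selection probabilities given $v(t)$. It is a subgradient of $\Psi$ at $v(t)$, so

$$\Psi(v(t))\ge f\cdot v(t)-\Omega(f)\quad\text{for all }f\in\Delta,\text{ with equality for }f=\pi(t).\tag{10}$$

We will show that slow learning selects the frequencies

$$f^\star(g,\xi)=\operatorname*{argmax}_{f\in\Delta}\Big[f\cdot\big(g+\kappa\sqrt{c/\alpha}\,\xi\big)-\Omega(f)-\tfrac12\kappa|f|^2\Big],\tag{11}$$

where the order parameters $c$ and $\kappa>0$ solve

$$c=\|f^\star\|^2,\qquad\langle\xi\cdot f^\star\rangle=\sqrt{\alpha c}.\tag{12}$$

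Appendix A shows that a solution exists. For random vectors $f\in\Delta$ define the concave functionals

$$J[f]=\langle f\cdot g-\Omega(f)\rangle,\qquad D[f]=\langle\xi\cdot f\rangle-\sqrt\alpha\,\|f\|,\tag{13}$$

and put $J^\star=J[f^\star]$. Note that $D[f^\star]=0$. Constraints such as $D\ge0$ are familiar from Gordon's comparison method [15], and the time averaging below is borrowed from subgradient methods [16]. The argument has three stages.

- **$f^\star$ is the stable maximizer of $J$ subject to $D\ge0$.** Put $\beta=\kappa\sqrt{c/\alpha}$. By (11), $g+\beta\xi-\kappa f^\star$ is a subgradient of $\Omega$ at $f^\star$. Using (12), every $f$ therefore obeys
$$J[f]-J^\star\le\langle(\kappa f^\star-\beta\xi)\cdot(f-f^\star)\rangle=-\beta D[f]-\kappa\big(\|f\|\,\|f^\star\|-\langle f\cdot f^\star\rangle\big).$$
Let $\omega=\|f\|/\|f^\star\|\le c^{-1/2}$. The last bracket equals $\|f-\omega f^\star\|^2/2\omega$. The components of $f-\omega f^\star$ sum to $1-\omega$, so $|1-\omega|\le\sqrt S\,\|f-\omega f^\star\|$. Since $1/S\le c\le1$, it follows that $\|f-f^\star\|\le2\sqrt{Sc}\,\|f-\omega f^\star\|$, and that
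$$J[f]+\beta D[f]\le J^\star-\frac{\kappa}{8S}\|f-f^\star\|^2.\tag{14}$$
In particular, all solutions of (12) give the same $f^\star$.

- **The dynamics almost attains $J^\star$.** For $t\ge1$ insert into (10) the trial vector $f=f^\star(g,\xi)$ with $\xi=W(x_t)/|x_t|$. By (6) and the Cauchy–Schwarz inequality,
$$\langle\Psi(v(t))\rangle\ge J^\star+\tilde\eta\sqrt\alpha\,\big[|x_t|\sqrt{\alpha c}-\sqrt\alpha\,\|f^\star\|\,\|E(x_t)\|\big]=J^\star.\tag{15}$$
For $t=0$ this holds with any $\xi$. The equality case of (10), with (6) and (7), gives $\langle\Psi(v(t))\rangle=J[\pi(t)]-\tilde\eta\alpha(A_t,x_t)$. Moreover $2(A_t,x_t)=|x_{t+1}|^2-|x_t|^2-|A_t|^2$. Summing over time and using (8),
$$\frac1\tau\sum_{t<\tau}J[\pi(t)]\ge J^\star-\tfrac12\tilde\eta(\sqrt\alpha+M)^2+\frac{\tilde\eta\alpha}{2\tau}|x_\tau|^2.\tag{16}$$
As $J$ is bounded above, $|x_\tau|^2=O(\tau)$, and so $H=0$.

- **The time average satisfies the constraint.** Let bars denote averages over $t<\tau$. The differences $e_{a(t)}-\pi(t)$ are martingale increments, so $\|f^\tau-\bar\pi\|^2\le1/\tau$. Also $|\bar w|=\|f^\tau\|$, and (7) gives $\bar\gamma=\sqrt\alpha\,(\bar w-x_\tau/\tau)$. Choose $\xi=\xi^\tau:=W(\bar w)/|\bar w|$. Then
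$$\langle\xi^\tau\cdot\bar\pi\rangle=\frac{(\bar\gamma,\bar w)}{|\bar w|}\ge\sqrt\alpha\,\Big(\|\bar\pi\|-\tau^{-1/2}-\frac{|x_\tau|}{\tau}\Big),$$
so $\liminf D[\bar\pi]\ge0$. By concavity, $J[\bar\pi]$ is at least the left-hand side of (16). We can now apply (14) to $f=\bar\pi$.

The solution can be summarized as follows.

**Result 1.** *For every $S\ge2$ and $\alpha<\alpha_c(S)$, equations (11), (12) determine a unique $f^\star$, which does not depend on $\tilde\eta$. For every $\tilde\eta>0$ one has $H=0$, and there are standard Gaussian vectors $\xi^\tau$, independent of $g$, such that*

$$\limsup_{\tau\to\infty}\big\|f^\tau-f^\star(g,\xi^\tau)\big\|^2\le4S(\sqrt\alpha+M)^2\,\frac{\tilde\eta}{\kappa}.\tag{17}$$

*Thus, for $\tilde\eta\to0$, the initial valuations and strategy frequencies are jointly distributed as $(g,f^\star)$, and the persistent correlation is $c$.*

With decision noise we also obtain the volatility. Let $T>0$ and let $z_a$ have a bounded density. Then $\nabla\Psi$ is Lipschitz, so its conjugate $\Omega$ is strongly convex. By (14) and (16), $J[\bar\pi]$ exceeds the time average of $J[\pi(t)]$ by at most $O(\tilde\eta)$ as $\tau\to\infty$. Hence the time average of $\|\pi(t)-\bar\pi\|^2$ is $O(\tilde\eta)$. By (7),

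$$A_t-\frac{x_\tau}{\tau}=(w_t-\bar w)-\frac{\gamma_t-\bar\gamma}{\sqrt\alpha},\qquad|\gamma_t-\bar\gamma|\le\sqrt S\,\|\pi(t)-\bar\pi\|.$$

The time average of $|w_t-\bar w|^2$ is $1-\|f^\tau\|^2$. Therefore

$$\sigma^2=1-c+O(\sqrt{\tilde\eta}).\tag{18}$$

## 6. The static theory without decision noise

For $T=0$, expression (11) is a projection. Let $\ell$ be the number of nonzero components of $f^\star$, and $\phi_\ell$ its distribution. Strategies whose frequency vanishes as $\tilde\eta\to0$ thus count as unused. The divergence of $P$ equals $\ell-1$ almost everywhere, so integration by parts gives $\langle\xi\cdot f^\star\rangle=\sqrt{c/\alpha}\,\langle\ell-1\rangle$. The theory becomes

$$f^\star=P\Big(\frac g\kappa+\sqrt{\frac c\alpha}\,\xi\Big),\qquad c=\|f^\star\|^2,\qquad\sum_{\ell=1}^S\ell\,\phi_\ell=1+\alpha.\tag{19}$$

This is the continuation of (5) through the transition. Above $\alpha_c$ one has $1/\kappa=0$ and finite $\chi$. Below it, the new order parameter $1/\kappa$ measures the memory of the initial state. It adjusts itself so that agents use exactly $1+\alpha$ strategies on average, a counting relation found at the critical point in [9]. For $S=2$ the fraction of frozen agents is therefore $1-\alpha$, whatever the initial distribution.

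Suppose now that the $g_a$ are independent Gaussians of variance $\lambda^2$. Then $f^\star$ is distributed as $P(\xi/u)$, with $u^{-2}=\lambda^2/\kappa^2+c/\alpha$. The formulae of [4] for $\phi_\ell$ and for the frequency distribution remain valid as functions of $u$. However, $u$ is now the unique solution of $\langle\ell\rangle=1+\alpha$, and no longer equals $\sqrt{\alpha/c}$. For $S=2$, direct integration gives

$$\alpha=\operatorname{erf}(u/2),\qquad c=1-\frac\alpha2+\frac1{u^2}\Big[\alpha-\frac{u}{\sqrt\pi}\,e^{-u^2/4}\Big].\tag{20}$$

For $S=3$, the expressions of [4] for $\phi_2$ and $\phi_3$ give

$$\alpha=\frac32\operatorname{erf}\Big(\frac u2\Big)\Big[1+\operatorname{erf}\Big(\frac u{2\sqrt3}\Big)\Big]-6\int_0^{u/\sqrt2}\frac{dx}{\sqrt{2\pi}}\,e^{-x^2/2}\operatorname{erf}\Big(\frac x{\sqrt6}\Big).\tag{21}$$

So the prescription $\chi^{-1}=0$ yields the exact $\phi_\ell$ for strong Gaussian bias. For other initial distributions, such as the uniform one simulated in [4], one must solve (19) as it stands.

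## 7. Dynamics and volatility for large $S$

We now keep $\tilde\eta$ finite. Let the $z_a(t)$ be standard Gaussians, and the $g_a$ independent centred Gaussians of variance $\lambda^2$. The unbiased noiseless game $\lambda=T=0$ is included. Put

$$b^2=\frac{\lambda^2+T^2}{\alpha\tilde\eta^2},$$

and let $(k,b)$ lie in a fixed compact subset of $(0,\infty)\times[0,\infty)$. Since $M^2\sim2\log S$, this means that $\alpha$ is of order $\log S$, far below $\alpha_c(S)$. By (6), the agent selects the largest component of

$$U(t)=B(t)-\sqrt\alpha\,E(x_t),\qquad B(t)=\frac{g+Tz(t)}{\tilde\eta\sqrt\alpha}+W(x_t).\tag{22}$$

The $B_a(t)$ are independent Gaussians of variance $b^2+|x_t|^2$.

Suppose for the moment that the agent selects $a^\star(t)=\operatorname{argmax}_aB_a(t)$, and that this is always a new strategy. Then the $w_t$ are orthonormal, and Gaussian regression gives $\gamma_t=Mx_t/\sqrt{b^2+|x_t|^2}$. Equation (7) becomes $x_{t+1}=\rho_tx_t+w_t$, with $|x_t|=d_t$ determined by $d_0=0$, $d_1=1$ and

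$$r_t=\sqrt{b^2+d_t^2},\qquad\rho_t=1-\frac k{r_t},\qquad d_{t+1}=F(d_t):=\sqrt{1+\rho_t^2d_t^2}\qquad(t\ge1).\tag{23}$$

Its solution is $x_t=\sum_{j<t}K_{tj}w_j$, where $K_{tj}=\prod_{j<i<t}\rho_i$.

This supposition needs proof. The two terms of $U(t)$ are both of order $M$, and the second can favour a strategy that was played before. Put $Q_{ts}=\sum_{s\le j<t}K_{tj}^2$. Appendix B shows that there are $\delta>0$ and $t_0$ such that

$$\sqrt{r_t^2-Q_{ts}}-\frac1k\sum_{j\in I}K_{tj}\le r_t-5\delta\tag{24}$$

for all $s<t$ and all $I\subseteq\{s,\ldots,t-1\}$, provided that $t>t_0$ or $I\subseteq\{s\}$.

In units of $M$, the left-hand side of (24) bounds the score of a strategy that was played at the times $I$, starting at $s$. The best new strategy scores $r_t$, and so wins by a finite margin. Appendix C turns this into a proof, and shows that the errors do not accumulate in time. The outcome is that, with orthonormal vectors $\hat w_t$ and some $\zeta>0$,

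$$w_t=\hat w_t+O(S^{-\zeta}),\qquad A_t=\hat w_t-\frac k{r_t}\sum_{j<t}K_{tj}\hat w_j+O(S^{-\zeta})\qquad(t\ge1),\tag{25}$$

while $A_0=w_0=\hat w_0$, and $|x_t|$ stays bounded.

Taking inner products gives the covariances. By Appendix B, $(d_t,r_t,\rho_t)$ converges to a limit $(d,r,\rho)$ with $|\rho|<1$. There $d^2=1/(1-\rho^2)$ and $r=k/(1-\rho)$, so that $1+(kd/r)^2=2/(1+\rho)$. Inserting these into $r^2=b^2+d^2$ gives an equation for the volatility.

**Result 2.** *As $S\to\infty$, uniformly in $t>t'\ge0$ and in $(k,b)$ on the compact set,*

$$\begin{aligned}C_{tt'}&=O(S^{-\zeta}),\qquad\Xi_{tt}=1+(kd_t/r_t)^2+O(S^{-\zeta}),\\ \Xi_{tt'}&=-\frac k{r_t}K_{tt'}\big(d_{t'+1}^2-\rho_{t'}d_{t'}^2\big)+O(S^{-\zeta}),\end{aligned}\tag{26}$$

*where $\rho_0d_0^2:=0$. One has $H=0$. Up to $O(S^{-\zeta})$, the squared volatility is the unique root $\sigma^2>1$ of*

$$M^2=\alpha(\sigma^2-1)+\frac{4(\lambda^2+T^2)}{\tilde\eta^2}\Big(1-\frac1{\sigma^2}\Big)^2,\tag{27}$$

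*and the stationary bid covariance at lag $n\ge1$ is $-(\sigma^2-1)\rho^{n-1}$, with $\rho=2/\sigma^2-1$.*

Equation (27) makes the dependence on initial conditions explicit. Bias and decision noise act only through $\Lambda=\sqrt{\lambda^2+T^2}/\tilde\eta$. The covariances alternate in sign, which signals crowd oscillations, precisely when $\alpha+\Lambda^2<M^2$. For small $\alpha$ the root behaves as $(M^2-4\Lambda^2)/\alpha$ if $\Lambda<M/2$, and tends to $2\Lambda/(2\Lambda-M)$ if $\Lambda>M/2$. This is the large-$S$ counterpart of the critical bias of [7, 8].

For $\lambda=T=0$ the restriction on $\alpha$ can be removed. Let $y=x_t/|x_t|$. For any $S$ and $t\ge1$, equations (6) and (7) give

$$-\sqrt\alpha\,(A_t,y)=\big\langle\max_a[W_a(y)-\sqrt\alpha E_a(y)]\big\rangle\ge M-\sqrt\alpha .$$

Together with (8), this yields $\big||A_t|-\max(1,k)\big|\le\min(1,k)$. So $\Xi_{tt}/(1+k^2)\to1$ as $k\to0$ or $k\to\infty$, uniformly in $S$ and $t$. Result 2 covers all intermediate $k$. Hence

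$$\lim_{S\to\infty}\ \sup_{\alpha>0}\ \sup_{t\ge1}\ \left|\frac{\Xi_{tt}}{1+M^2/\alpha}-1\right|=0.\tag{28}$$

## 8. Discussion

We have carried the strategy frequency theory of [4] through the phase transition. For slow learning or strong bias, the frequencies are now known for every $S$ and every $\alpha<\alpha_c(S)$, at the cost of one extra order parameter. For large $S$ we also have the volatility and the time-dependent correlations at finite learning rate, including the unbiased game. Neither solution presupposes a stationary state.

The large-$S$ solution separates two effects that appear together at $S=2$. Predictability vanishes at $\alpha_c\approx S/2$, but by (28) excess volatility sets in only at $\alpha$ of order $\log S$. Between these scales the market is unpredictable and has the volatility of random trading.

Several questions remain open. We have not solved the nonergodic regime when both $S$ and $\tilde\eta$ are finite, although (17) bounds the error there. Result 1 does not determine the volatility at $T=0$. We have not optimized $\zeta$, and make no claim about the accuracy of (27) for small $S$. Finally, our proofs concern the effective process, and do not address times that grow with $N$.

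## Appendix A. Existence of the stationary solution

The functions $f(g,\xi)\in\Delta$ form a weakly compact convex subset of $L^2$. On it $J$ and $D$ are concave and upper semicontinuous, so $J$ has a maximizer $f^\star$ subject to $D\ge0$.

The critical solution $f^\circ$ of (5) has $D[f^\circ]=(\sqrt{\alpha_c}-\sqrt\alpha)\|f^\circ\|>0$, which is Slater's condition. Hence there is a Lagrange multiplier $\beta\ge0$ such that $f^\star$ maximizes $J+\beta D$, and $\beta D[f^\star]=0$.

If $\beta=0$, then $f^\star$ is almost surely a subgradient of $\Psi$ at $g$. This subgradient is unique, because there are no ties. So $f^\star$ is independent of $\xi$, which gives the contradiction $D[f^\star]<0$. Thus $\beta>0$ and $D[f^\star]=0$.

Put $c=\|f^\star\|^2$ and $\kappa=\beta\sqrt{\alpha/c}$. The convex functionals $\beta\sqrt\alpha\|f\|$ and $\frac12\kappa\|f\|^2$ have the same derivative at $f^\star$. So $f^\star$ also maximizes $J[f]+\beta\langle\xi\cdot f\rangle-\frac12\kappa\|f\|^2$. This problem can be solved pointwise, which gives (11) and (12).

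## Appendix B. Properties of the recursion (23)

All estimates here are locally uniform in $(k,b)$.

**Convergence.** For $x>0$ and $r(x)=\sqrt{b^2+x^2}$ one has

$$F(x)^2-x^2=1-k\,(2r(x)-k)\,x^2/r(x)^2 .$$

The subtracted term is nonpositive for $r(x)\le k/2$, and increases strictly to infinity beyond that. So $F$ has a unique fixed point $d$, and $F(x)-x$ has the sign of $d-x$. At the fixed point $r>k/2$, which means $|\rho|<1$.

Write $F=\sqrt{1+\psi^2}$ with $\psi=x-kx/r(x)$. Then $F'=\psi\psi'/F$, where $\psi'=1-kb^2/r(x)^3\le1$. If $\psi\ge0$, then $\psi'\ge0$ and $F'\ge0$. If $\psi<0$, then $F'\ge\psi/F>-1$. At the fixed point $\psi'>-1$, so $|F'(d)|<1$.

It follows that $|F(x)-d|<|x-d|$ for $x\ne d$, with a ratio bounded away from one on compact intervals. So $d_t\to d$ geometrically, and $K_{tj}$ decays geometrically in $t-j$, uniformly in $t$.

Now consider an orbit that suffers errors of size $\epsilon$ at each step. It stays within $O(\epsilon)$ of $d_t$ for any fixed number of steps. After that both orbits lie where $F$ is a contraction, so the distance is $O(\epsilon)$ at all times.

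**Proof of (24).** Since $1\le Q_{ts}\le d_t^2\le r_t^2$, we have

$$\sqrt{r_t^2-Q_{ts}}\le r_t-\frac{Q_{ts}}{2r_t}-\frac1{8r_t^3}.$$

So (24) holds with margin $1/(8r_t^3)$ whenever

$$-2r_t\sum_{j\in I}K_{tj}\le kQ_{ts}.\tag{B.1}$$

Note that $r_t\ge r_1$ for all $t\ge1$. If $r_1\ge k$, then all $K_{tj}\ge0$ and (B.1) is immediate. Otherwise $r_t<k$ for all $t\ge1$, because $r_t<k$ implies $r_{t+1}^2\le r_t^2+(k-r_t)^2<k^2$. In that case (B.1) is clear for $I=\emptyset$ and for $I=\{t-1\}$. For $I=\{s\}$ with $s<t-1$, it follows from $Q_{ts}\ge1+K_{ts}^2\ge2|K_{ts}|$.

For general $I$, first replace $r_t$ and $K_{t,t-n}$ by their limits $r$ and $\rho^{n-1}$, where now $\rho\le0$. Each negative term has modulus $|\rho|\rho^{2i}$, with $\rho^{2i}$ a distinct term of $Q_{ts}$. Hence $-\sum_{j\in I}K_{tj}\le|\rho|Q_{ts}$. Since $2r|\rho|\le r(1+|\rho|)=k$, inequality (B.1) holds in the limit.

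The sequence $(K_{t,t-n})_n$ converges in $\ell^1$. So beyond some $t_0$ at least half the margin survives, uniformly in $s$ and $I$. We may take $5\delta=1/(16\sup_tr_t^3)$.

## Appendix C. Control of the large-$S$ process at all times

Implied constants depend only on the compact set of $(k,b)$, and $S$ is large. We call an event *rare* if its probability is at most $S^{-\nu}$, for some $\nu>0$ that depends only on this set. With $L=\lceil(\log S)^2\rceil$, a union of $O(L)$ such events is again rare.

We use two facts about $\max_a\xi_a$. It deviates from $M$ by more than $y$ with probability at most $2e^{-y^2/2}$ [17]. Its gap to the second largest component exceeds $y$ with probability

$$\big\langle e^{-y\max_a\xi_a-y^2/2}\big\rangle\ge1-yM-y^2/2,\tag{C.1}$$

as one sees by shifting the integration variable of the largest component and using Jensen's inequality.

Let $\Pi_t$ be the orthogonal projection onto $\mathcal H_t$, and let $\hat w_t$ be the Gram–Schmidt orthonormalization of the $w_t$. Put $\epsilon_t=S^{-2\zeta\,3^{\max(t_0-t,0)}}$, which is nondecreasing in $t$. For small enough $\zeta$ we prove by induction on $t\ge1$ that

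$$\operatorname{Prob}[a(t)\ne a^\star(t)]\le\epsilon_t,\qquad|\Pi_tw_t|\le2\sqrt{\epsilon_t}.\tag{C.2}$$

Assume this for the times $1,\ldots,t-1$, and write $\epsilon=\epsilon_{t-1}$.

**Step 1: the past.** Let $\hat r_j^2=b^2+|x_j|^2$ and $\hat\rho_j=1-k/\hat r_j$. Gaussian regression gives $\langle W_{a^\star(j)}(y)\rangle=M(x_j,y)/\hat r_j$. For unit $y$, Hölder's inequality shows that replacing $a^\star(j)$ by $a(j)$ changes this by at most

$$2\big\langle\max_aW_a(y)^4\big\rangle^{1/4}\epsilon^{3/4}=O(M\epsilon^{3/4}).$$

So (7) gives $x_1=w_0$ and, for $1\le j<t$,

$$x_{j+1}=\hat\rho_jx_j+w_j+O(\epsilon^{3/4}).\tag{C.3}$$

Since $w_j=\hat w_j+O(\sqrt\epsilon)$ and $\hat w_j\perp x_j$, we have $|x_{j+1}|=F(|x_j|)+O(\sqrt\epsilon)$. Appendix B then gives $|x_j|=d_j+O(\sqrt\epsilon)$ for all $j\le t$. Hence the products $\hat K_{tj}=\prod_{j<i<t}\hat\rho_i$ decay geometrically, and $\sum_j|\hat K_{tj}-K_{tj}|=O(\sqrt\epsilon)$.

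Call the times $\max(t-L,0),\ldots,t-1$ the window. Iterating (C.3) gives two expansions,

$$x_t=\sum_{j<t}K_{tj}\hat w_j+O(\sqrt\epsilon),\qquad x_t=\sum_{j\in\text{window}}\hat K_{tj}w_j+x',\quad|x'|=O(\epsilon^{3/4}).\tag{C.4}$$

The smaller error in the second expansion is what closes the induction.

**Step 2: old and new noise.** Let $\mathcal G_s$ be the information in $g$, the decision noise and tie-breaking up to time $s$, and the restriction of $W$ to $\mathcal H_s$. It determines $a(0),\ldots,a(s)$. For $s<t$ split

$$B_a(t)=B'_{as}+B''_{as},\qquad B'_{as}=\frac{g_a}{\tilde\eta\sqrt\alpha}+W_a(\Pi_sx_t).$$

The first part is determined by $\mathcal G_s$. By (C.4), its variance is at most $r_t^2-Q_{ts}+O(\sqrt\epsilon)$. The second part is Gaussian, independent of $\mathcal G_s$, and of bounded variance. So outside a rare event, for all $s$ in the window,

$$\max_aB'_{as}\le M\Big(\sqrt{r_t^2-Q_{ts}}+\delta\Big),\qquad B''_{a(s)s}\le\delta M,\qquad\max_aB_a(t)\ge M(r_t-\delta/2).\tag{C.5}$$

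**Step 3: the leading strategies.** Let $\mathcal T=\{a:B_a(t)\ge M(r_t-2\delta)\}$. Let $\mathcal E\in\mathcal G_{t-1}$ be the event $\max_aB'_{a,t-1}\le M(r_t-4\delta)$. Its complement is rare, by (C.5) and by (24) with $I=\emptyset$.

On $\mathcal E$, a given $a$ can belong to $\mathcal T$ only if $B''_{a,t-1}\ge2\delta M$. This has conditional probability at most $S^{-\nu}$. For $y\in\mathcal H_t$ the vector $E(y)$ is determined by $\mathcal G_{t-1}$, so

$$\Big\langle1_{\mathcal E}\sum_{a\in\mathcal T}E_a(y)^2\Big\rangle\le S^{-\nu}|y|^2.\tag{C.6}$$

Take $y=x_t$. Since $\alpha=O(\log S)$, Markov's inequality shows that $\sqrt\alpha|E_a(x_t)|\le S^{-\nu/4}$ for all $a\in\mathcal T$, outside a rare event. By (C.1), the two largest $B_a(t)$ only rarely differ by $2S^{-\nu/4}$ or less. So outside a rare event $a^\star(t)$ belongs to $\mathcal T$, beats all other members of $\mathcal T$, and has $U_{a^\star(t)}(t)\ge M(r_t-\delta)$.

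**Step 4: the other strategies.** By (C.4) and Chebyshev's inequality, $\sqrt\alpha|E(x')|\le\delta M/2$ except with probability $O(\epsilon^{3/2})$. A strategy outside $\mathcal T$ that was not played in the window then has $U_a(t)<M(r_t-3\delta/2)$.

Now let $a$ have been played within the window at the times $I$, the first being $s$. Using $\sqrt\alpha=M/k$, together with (C.4), (C.5) and (24),

$$U_a(t)\le M\Big[\sqrt{r_t^2-Q_{ts}}-\frac1k\sum_{j\in I}\hat K_{tj}+\frac52\delta\Big]\le M(r_t-2\delta),$$

provided that $t>t_0$ or $I=\{s\}$. For $t\le t_0$, the probability that some strategy has already been played twice is at most $\sum_{i<j<t}(w_i,w_j)\le t_0^2\sqrt\epsilon$. Apart from the exceptions listed, we conclude that $a(t)=a^\star(t)$.

**Step 5: closing the induction.** For some $0<\nu'\le\nu$ that does not depend on $\zeta$, all exceptional events together have probability at most

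$$S^{-\nu'}+O(\epsilon^{3/2})+t_0^2\sqrt\epsilon\;1_{t\le t_0}.$$

Choose $2\zeta\,3^{t_0}<\nu'$. For large $S$ this bound is below $\epsilon_t$, which equals $\epsilon^{1/3}$ for $t\le t_0$ and $\epsilon$ afterwards. This proves the first part of (C.2).

Outside the exceptional events, $\mathcal E$ holds and $a(t)\in\mathcal T$. For unit $y\in\mathcal H_t$, equations (7) and (C.6) and the Cauchy–Schwarz inequality therefore give

$$|(w_t,y)|\le\sqrt{\epsilon_t}+S^{-\nu/2}\le2\sqrt{\epsilon_t}.$$

This proves the second part. Hence (C.3) and (C.4) hold at all times with $\epsilon=S^{-2\zeta}$, which gives (25).

## References

[1] Challet D and Zhang Y-C 1997 *Physica A* **246** 407

[2] Challet D, Marsili M and Zhang Y-C 2005 *Minority Games* (Oxford University Press)

[3] Coolen A C C 2005 *The Mathematical Theory of Minority Games* (Oxford University Press)

[4] Shayeghi N and Coolen A C C 2006 Generating functional analysis of batch minority games with arbitrary strategy numbers, arXiv:cond-mat/0606448

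[5] De Martino A, Pérez Castillo I and Sherrington D 2006 On the strategy frequency problem in batch Minority Games, arXiv:physics/0611188

[6] Marsili M, Challet D and Zecchina R 2000 *Physica A* **280** 522

[7] Heimel J A F and Coolen A C C 2001 *Phys. Rev. E* **63** 056121

[8] Yang H M, Ting Y S and Wong K Y M 2007 Effects of payoff functions and preference distributions in an adaptive population, arXiv:0706.3122

[9] Marsili M and Challet D 2001 *Phys. Rev. E* **64** 056138

[10] Galla T and Sherrington D 2005 Stationary states of a spherical Minority Game with ergodicity breaking, arXiv:cond-mat/0508413

[11] Hart M, Jefferies P, Johnson N F and Hui P M 2000 Crowd-anticrowd theory of the Minority Game, arXiv:cond-mat/0005152

[12] Bolthausen E 2014 *Commun. Math. Phys.* **325** 333

[13] Celentano M, Cheng C, Pananjady A and Verchand K A 2025 State evolution beyond first-order methods I, arXiv:2507.19611

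[14] Hofbauer J and Sandholm W H 2002 *Econometrica* **70** 2265

[15] Gordon Y 1988 in *Geometric Aspects of Functional Analysis*, Lecture Notes in Mathematics **1317** (Springer) p 84

[16] Nedić A and Ozdaglar A 2009 *SIAM J. Optim.* **19** 1757

[17] Boucheron S, Lugosi G and Massart P 2013 *Concentration Inequalities* (Oxford University Press)
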